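\documentclass{article}

\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Finitely many obstructions for three-coloring $P_6$-free graphs:\\ a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chudnovsky, Goedgebeur, Schaudt and Zhong showed, with extensive computer assistance, that the number of 4-critical $P_6$-free graphs is 24.
We give a short computer-free proof that this number is finite, which is the part of their theorem that settles the questions of Golovach et al.\ and Seymour.
We do not recover the value 24.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-colorable} if its vertices can be given colors from $\{1,\ldots,k\}$ so that adjacent vertices get different colors.
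It is \emph{4-vertex-critical} if it is not 3-colorable but all its proper induced subgraphs are.
We write $P_t$ for the $t$-vertex path, and call a graph \emph{$P_t$-free} if none of its induced subgraphs is isomorphic to $P_t$.
A \emph{4-critical $P_t$-free} graph is a $P_t$-free graph that is not 3-colorable, while all its $P_t$-free proper subgraphs are.
Every such graph is 4-vertex-critical.

The six 4-critical $P_5$-free graphs were found by Bruce et al.~\cite{BHS}.
For $P_6$-free graphs, Randerath et al.~\cite{RST} settled the triangle-free case, and Hell and Huang~\cite{HH} the case with no induced four-cycle.
Golovach et al.~\cite{GJPS} asked whether the number of 4-critical $P_6$-free graphs is finite.
Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ} proved that it equals 24.
Their proof combines a long structural analysis with three computer searches, the largest of which took about nine CPU years.

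The work closest to ours is a later paper by the same authors~\cite{CGSZlist}, which proves finiteness in the more general setting of list 3-coloring.
It rests on a bound for the length of so-called propagation paths.
That bound is proved by computer, and a computer-free proof, which the authors describe as tedious, is only sketched.
We give a complete proof by hand of the following statement.

\begin{theorem}\label{thm:main}
There is a constant $N$ such that every 4-vertex-critical $P_6$-free graph has at most $N$ vertices.
In particular, the number of 4-critical $P_6$-free graphs is finite.
\end{theorem}

\emph{Theorem~\ref{thm:main} falls short of the main theorem of~\cite{CGSZ}.}
It gives neither the number 24 nor the list of graphs, and our $N$ is far too large for an enumeration to supply them.
For the exact count, the computations of~\cite{CGSZ} are still needed.
Finiteness, however, is all that the two applications in~\cite{CGSZ} take from that theorem.
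These are a certifying algorithm for 3-coloring $P_6$-free graphs, and the answer to Seymour's question of which connected forbidden induced subgraphs leave finitely many obstructions.

We use no lemma from~\cite{CGSZ} or~\cite{CGSZlist}, and only two outside results.
The first is Ramsey's theorem~\cite{Ram}: given $r,q,n$, whenever the $r$-element subsets of a large enough set are split into $q$ classes, some $n$-element set has all its $r$-element subsets in one class.
The second is the Strong Perfect Graph Theorem~\cite{SPGT}: a graph whose chromatic number exceeds its clique number has an induced subgraph that is an odd cycle of length at least five, or the complement of one.

\subsection{Sketch of the proof}

The idea is to compare the colorings of many vertex-deleted subgraphs with each other.

\begin{enumerate}
\item In Section~\ref{sec:precolor} we precolor an induced five-cycle and take a minimal set of vertices to which the coloring does not extend.
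It suffices to bound the part $X$ of this set in which each vertex has at most two colors left.

\item Suppose that one coloring omits only the vertex $v$, and another omits only $v'$.
Switching from the first to the second, beginning at $v$, sets off a chain of changes that must reach $v'$.
In Section~\ref{sec:switch} we show that a shortest such chain has bounded length.

\item If $X$ is large, Ramsey's theorem gives eight colorings whose chains all look alike.
In Section~\ref{sec:three} we follow a third coloring along the chain between two others.
It agrees with one of them at the start and with the other at the end, and the place where it changes sides yields an induced $P_6$.
\end{enumerate}

Section~\ref{sec:proof} puts these steps together.

Several ingredients come from earlier work.
Reducing 3-coloring to lists of size two by precoloring goes back to Edwards~\cite{Edw}.
Randerath and Schiermeyer~\cite{RS} and Broersma et al.~\cite{BFGP} applied this to $P_6$-free graphs, and Lemma~\ref{lem:basic} collects observations of the kind used in such algorithms.
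Covering a critical graph by one minimal obstruction per precoloring is as in~\cite{CGSZlist}.
Our switching paths extend the propagation paths of~\cite{CGSZlist}, and Claim~\ref{clm:path}(b) is the condition that defines those paths.
Ramsey-type arguments have given finiteness results for other graph classes, see for example~\cite{KP,Rza}.
To our knowledge, the proofs of Lemmas~\ref{lem:short} and~\ref{lem:X} are new.

\section{Precoloring a five-cycle}\label{sec:precolor}

From now on a \emph{coloring} is a proper coloring with colors $1,2,3$, and $\alpha,\beta,\gamma$ denote these colors in some order.
\emph{Bounded} means at most an absolute constant.
We write $G|U$ for the subgraph of $G$ induced by $U$.
A vertex outside $U$ is \emph{complete} to $U$ if it is adjacent to all of $U$, and \emph{mixed} on $U$ if it is adjacent to some but not all of $U$.
A vertex that is mixed on a connected set is mixed on one of its edges.

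The following notation is fixed in Sections~\ref{sec:precolor}--\ref{sec:three}.
Let $G$ be a 4-vertex-critical $P_6$-free graph, $C$ an induced five-cycle of $G$, and $\varphi$ a coloring of $C$.
Let $F$ consist of $V(C)$ and all vertices that have two differently colored neighbors on $C$.
Then $G|F$ is connected, and $\varphi$ has at most one extension to $G|F$.
We assume that this extension exists, and call it $\varphi$ too.

Choose an inclusion-minimal set $O\subseteq V(G)\setminus F$ such that $\varphi$ does not extend to $H=G|(F\cup O)$.
All neighborhoods are taken in $H$.
Let $X$ be the set of vertices of $O$ with a neighbor in $F$, let $Y=O\setminus X$, and let $Y_0$ be the set of isolated vertices of $G|Y$.
The \emph{list} $L(x)$ of $x\in X$ is the set of colors that do not occur on its neighbors in $F$, so $|L(x)|\le 2$.

\begin{lemma}\label{lem:basic}
The sets $X$ and $Y$ have these properties.
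\begin{enumerate}[(a)]
\item No vertex of $X$ is mixed on a component of $G|Y$.
\item Let $x,x'\in X$ have different lists of size two, and let $xy$ and $x'y'$ be edges with $y,y'\in Y_0$. Then at least one of $xx'$, $xy'$, $x'y$ is an edge.
\item Every vertex of $Y_0$ has two neighbors with different lists.
\item $|Y|\le 5\cdot 2^{|X|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $x\in X$ starts an induced path $x$-$f_1$-$f_2$-$f_3$ with $f_1,f_2,f_3\in F$.
Indeed, if $x$ has neighbors on $C$, they have a single color and so form a stable set, and we can take three consecutive vertices of $C$.
Otherwise $x$ has a neighbor $f_1\in F\setminus V(C)$.
This vertex is mixed on $C$ because its color occurs on $C$, and we take for $f_2f_3$ an edge of $C$ on which it is mixed.
If $x$ were mixed on an edge of $G|Y$, this edge would extend the path to an induced $P_6$.

(b) The neighbors of $x$ in $F$ have one color, and those of $x'$ have another.
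Suppose that none of the three edges is present.
Then a shortest path from $x$ to $x'$ with interior in $F$ has at least four vertices, and $y,y'$ extend it to an induced path on at least six.

(c) Let $y\in Y_0$.
By minimality $\varphi$ extends to $H-y$, and the extension uses all three colors on the neighbors of $y$.
No single list contains three colors.

(d) There are at most $2^{|X|}$ extensions $\psi$ of $\varphi$ to $F\cup X$, and each fails to extend to some component $K$ of $G|Y$.
By (a), $\psi$ leaves the same colors available at all vertices of $K$.
There are at most two of these, since $K$ is 3-colorable.
So $\psi$ already fails to extend to a vertex, an edge or an induced odd cycle of $K$, and this has at most five vertices.
By the minimality of $O$, these sets cover $Y$.
\end{proof}

\section{Switching paths}\label{sec:switch}

Let $v,v'\in X\cup Y_0$ be distinct, and let $c$ and $c'$ be colorings of $H-v$ and $H-v'$ that extend $\varphi$.
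The \emph{type} of $u\in O\setminus\{v,v'\}$ is the ordered pair $\tau(u)=c(u)c'(u)$, and its \emph{palette} is the set $\{c(u),c'(u)\}$.

A vertex $y\in Y_0\setminus\{v,v'\}$ is \emph{passive} if it is adjacent to neither $v$ nor $v'$, and the set of types of its neighbors has the form $\{\beta\gamma,\gamma\alpha\}$.
In that case $y$ has type $\alpha\beta$.
Define a digraph $D$ on the non-passive vertices of $O$, with two kinds of arcs $u\to w$:
\begin{itemize}
\item a \emph{push}, if $uw$ is an edge, $u\ne v'$, $w\ne v$ and $c'(u)=c(w)$;
\item a \emph{link}, if $u$ and $w$ are distinct neighbors of a passive vertex and have the same type.
\end{itemize}
Both ends of a link lie in $X$.
A \emph{switching path} is a shortest directed path from $v$ to $v'$ in $D$.
This section establishes the next lemma.

\begin{lemma}\label{lem:short}
A switching path exists, and its length is bounded.
\end{lemma}

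\subsection{Preparation}

We begin with existence.
Let $U$ be the set of vertices reachable from $v$ in $D$, and suppose that $v'\notin U$.
Color $F$ by $\varphi$, the set $U$ by $c'$, and the rest of $D$ by $c$.
This is proper, since no push leaves $U$.
Since no link leaves $U$, the neighbors of a passive vertex receive at most two colors, one for each type.
Passive vertices are pairwise non-adjacent, so they can all be colored as well.
Thus $\varphi$ extends to $H$, a contradiction.

Let $v,w_1,\ldots,w_m,v'$ be a switching path, and call $w_1,\ldots,w_m$ its \emph{inner vertices}.
Between the ends of each link of the path insert a common passive neighbor, the \emph{connector} of that link.
This gives a walk $Q$ from $v$ to $v'$ in $G$.
Put $\sigma(\alpha\beta)=\gamma\alpha$.
Then $\sigma$ permutes the six types with two different colors in two cycles of length three, and it always changes the palette.

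\begin{claim}\label{clm:path}
The inner vertices satisfy the following.
\begin{enumerate}[(a)]
\item Each has a palette of size two.
\item If $w_sw_t$ is an edge and $t\ge s+2$, then $\tau(w_t)=\sigma(\tau(w_s))$.
\item The connector of a link is adjacent to at most four inner vertices, and among them only the ends of the link have the palette of these ends. No three consecutive arcs of the path are links.
\item Among any six consecutive inner vertices, one lies in $X$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If $u\to w_t$ is a push, then $c(w_t)=c'(u)\ne c'(w_t)$.
For the end of a link, the statement follows from the definition of a passive vertex.

(b) Let $\tau(w_s)=\alpha\beta$.
We have $c(w_t)\neq\alpha$ as $c$ is proper, and $c(w_t)\ne\beta$ as a push $w_s\to w_t$ would shorten the path.
So $c(w_t)=\gamma$.
Now $c'(w_t)\ne\beta$ as $c'$ is proper, and $c'(w_t)\ne\gamma$ by (a).

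(c) The neighbors of a connector have two types, with different palettes.
Two neighbors of the same type are linked, so if both lie on the path they are consecutive.
This gives the first statement.
It follows that three consecutive links would make seven consecutive vertices of $Q$ an induced path.

(d) Otherwise the six vertices are joined by pushes and lie in one component $K$ of $G|Y$, which contains neither $v$ nor $v'$.
The path enters $K$ from a vertex of $X\setminus\{v'\}$ and leaves it for a vertex of $X\setminus\{v\}$.
Both are complete to $K$ by Lemma~\ref{lem:basic}(a), so each of $c,c'$ uses only two colors on $K$.
Hence the six types alternate between some $\alpha\beta$ and $\beta\alpha$.
By (b), the six vertices induce a $P_6$.
\end{proof}

A \emph{window} is the part of $Q$ from some $w_t$ to $w_{t+29}$.

\begin{claim}\label{clm:deep}
Let $W$ be a window and $f$ a vertex outside $W$.
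Suppose that the set $A$ of neighbors of $f$ in $W$ is non-empty and consists of inner vertices with one common palette.
Then there is an induced path $f$-$p$-$q$-$r$ with $p,q,r$ in $W$.
\end{claim}

\begin{proof}
Suppose not.
Then no vertex of $A$ is mixed on a component of $G|(V(W)\setminus A)$.
Call a maximal subwalk of $W$ that avoids $A$ a \emph{gap}.
A vertex of $A$ that is next to a gap on $W$ is complete to that gap.

Consider a gap that follows $w_t\in A$.
By Claim~\ref{clm:path}(b), its inner vertices other than $w_{t+1}$ have a single type.
They are therefore joined by links, and by Claim~\ref{clm:path}(c) there are at most three of them.
The same reasoning applies to a gap that precedes a vertex of $A$.
So every gap has at most four inner vertices, and $|A|\ge 6$.

Let $\Gamma$ be a gap that lies between two vertices $x,x'\in A$, in this order.
We show that no third vertex $x''\in A$ is complete to $\Gamma$.
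If $\Gamma$ is a single connector, this is Claim~\ref{clm:path}(c).
Otherwise, Claim~\ref{clm:path}(b) applied to $x''$ would show that the inner vertices of $\Gamma$ have a single type, whose palette differs from that of $A$.
The arc from $x$ into $\Gamma$ and the arc from $\Gamma$ to $x'$ would then be pushes.
But this puts both colors of that type in the palette of $A$, a contradiction.

Thus $x$ and $x'$ are the only vertices of $A$ with a neighbor in the component that contains $\Gamma$.
In particular, different gaps of this kind lie in different components.
By Claim~\ref{clm:path}(b), two vertices of $A$ are adjacent only if they are consecutive on $W$.
So $A$, together with one vertex from each gap of this kind, induces a path on at least six vertices, a contradiction.
\end{proof}

\subsection{Bounding the length}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Suppose that $m$ is large, and take many windows, any two of which are separated on $Q$ by an inner vertex.
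By Ramsey's theorem for pairs, six of them, $W_1,\ldots,W_6$ in their order on $Q$, have the same length and the following properties, where $x_i$ denotes the vertex in position $x$ of $W_i$.
\begin{itemize}
\item For each position $x$, the vertices $x_1,\ldots,x_6$ are all connectors, or are all inner vertices of one type $\tau(x)$.
\item For any positions $x,y$, the vertices $x_i$ and $y_j$ are adjacent for all $i<j$ or for no $i<j$.
\end{itemize}
If $x_i$ and $y_j$ are adjacent for all $i<j$, we say that $x$ \emph{looks right} and that $y$ \emph{looks left}.

A connector position looks neither way, since otherwise a connector in $W_1$ or $W_6$ would be adjacent to five inner vertices.
In particular the windows are disjoint.
By Claim~\ref{clm:path}(b), the neighbors that a vertex of one window has in another window are inner vertices of a single type.
The neighbors that $f\in F$ has in a window are inner vertices with palette $\{1,2,3\}\setminus\{\varphi(f)\}$.
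So Claim~\ref{clm:deep} is available in both situations.
\begin{equation}\label{eq:some}
\mbox{\em Some position looks left or right.}
\end{equation}
Otherwise there is no edge between $W_1$ and $W_2$.
Both have neighbors in $F$, by Claim~\ref{clm:path}(d).
Take a shortest path in $G|F$ from a vertex with a neighbor in $W_1$ to a vertex with a neighbor in $W_2$.
Extending it at both ends by Claim~\ref{clm:deep} gives an induced path on at least seven vertices.
This proves~\eqref{eq:some}.
\begin{equation}\label{eq:both}
\mbox{\em No position looks both ways.}
\end{equation}
Suppose that $x_iz_j$ and $z_iy_j$ are edges for all $i<j$.
Then $\sigma$ maps $\tau(x)\mapsto\tau(z)\mapsto\tau(y)\mapsto\tau(x)$.
So any other edge between these three positions in different windows has the form $y_ix_j$ with $i<j$.
Hence $y_3$-$z_1$-$y_5$-$z_4$-$x_2$-$z_6$ is an induced $P_6$.
This proves~\eqref{eq:both}.
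\begin{equation}\label{eq:alt}
\mbox{\em If $x$ looks one way and $y$ is a position next to $x$, then $y$ looks the other way.}
\end{equation}
Let $x$ look left, and let $f$ be a vertex of $W_1$ adjacent to $x_2$ and $x_3$.
Then $f$ is not adjacent to $y_2$, which is a connector or has a type other than $\tau(x)$.
Claim~\ref{clm:deep} gives an induced path $f$-$p$-$q$-$r$ with $p,q,r$ in $W_3$.
By~\eqref{eq:both}, $x$ does not look right.
So $y$ looks right, since otherwise $y_2$-$x_2$-$f$-$p$-$q$-$r$ is an induced $P_6$.
If $x$ looks right, exchange the roles of $W_1$ and $W_3$.
This proves~\eqref{eq:alt}.

By \eqref{eq:some}--\eqref{eq:alt}, the positions look left and right alternately, and so the windows contain no connectors.
Choose a position $y$ that looks right and is directly followed by a position $x$, which then looks left.
Choose positions $s,t$ such that $s_ix_j$ and $y_it_j$ are edges for all $i<j$, and consider the path
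\[
x_2\mbox{-}s_1\mbox{-}x_3\mbox{-}y_3\mbox{-}t_5\mbox{-}y_4 .
\]
Since $x$ does not look right and $y$ does not look left, its only possible chord is $s_1t_5$.
This chord must be present, and so $\tau(x)=\sigma(\tau(s))=\tau(t)=\sigma(\tau(y))$.
If $\tau(y)=\alpha\beta$, this says that $\tau(x)=\gamma\alpha$.
But $y_3\to x_3$ is a push, so $\tau(x)$ begins with $\beta$, a contradiction.
\end{proof}

\section{Comparing three colorings}\label{sec:three}

We now use the switching paths between many pairs of vertices to obtain the main estimate.

\begin{lemma}\label{lem:X}
The size of $X$ is bounded.
\end{lemma}

\subsection{Preparation}

For each $v\in X\cup Y_0$ fix a coloring $c_v$ of $H-v$ that extends $\varphi$.
Suppose for a contradiction that $|X|\ge n3^n$, where $n$ is a large enough constant.
If $|Y_0|\ge n$, let $M$ be a set of $n$ vertices of $Y_0$.
Otherwise, let $M$ be a set of $n$ vertices $v\in X$ whose colorings $c_v$ all agree on $Y_0$.
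Order $M$ linearly.

For $v<v'$ in $M$, fix a switching path for $c_v$ and $c_{v'}$, and its walk $Q$.
The \emph{record} of the pair is the sequence $Q$, followed by some \emph{samples}.
Namely, for each entry $y\in Y_0$ of $Q$, and each value that $(L(u),c_v(u),c_{v'}(u))$ takes on the neighbors $u$ of $y$, we append one neighbor with this value as a sample for $y$.
Here and in the next paragraph, ``undefined'' counts as a value of a coloring.
By Lemma~\ref{lem:short}, records have bounded length.

The \emph{shape} of a record states, for each position, whether the entry is a vertex of the switching path, a connector or a sample (and for which position), which of $X$, $Y_0$, $Y\setminus Y_0$ contains it, and its list if it has one.
Classify the triples in $M$ by the shapes of their three records and by the values of their three colorings at all positions of these records.
The number of classes is bounded, so by Ramsey's theorem there are $v_1<\dots<v_8$ in $M$ whose triples all lie in one class.
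Then all their records have the same shape.
Write $c_i$ for $c_{v_i}$, and $e_{ij}$ for the entry in position $e$ of the record of $v_i<v_j$.
We have:
\begin{equation}\label{eq:hom}
\mbox{\em $c_k(e_{ij})$ depends only on $e$ and on which of $k<i$, $k=i$, $i<k<j$, $k=j$, $k>j$ holds.}
\end{equation}
This color is defined whenever $k\notin\{i,j\}$, since otherwise $e_{36}$ would equal $v_k$ for two values of $k$.
The \emph{pattern} of $e$ is
\[
(e^-,e^0,e^+)=(c_i(e_{ij}),\,c_k(e_{ij}),\,c_j(e_{ij})),\qquad i<k<j.
\]
The first position $e$ of $Q$ has $e_{12}=e_{13}=v_1$, and applying $c_2$ gives $e^0=e^+$.
The last position $e$ of $Q$ has $e_{13}=e_{23}=v_3$, and applying $c_2$ gives $e^0=e^-$.

Mark these two positions, and all positions of $Q$ whose entries lie in $X$.
Let $b$ be the last marked position before the end of $Q$ with $b^0=b^+$, and let $d$ be the next marked position.
Then $d^0=d^-$.
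We have just seen this if $d$ is the end of $Q$.
Otherwise it holds because the list at $d$ is $\{d^-,d^+\}$, by Claim~\ref{clm:path}(a), and $d^0\ne d^+$.

\begin{claim}\label{clm:y}
Exactly one position $y$ lies between $b$ and $d$, and its entries belong to $Y_0$.
Either $y$ is a connector position, or $y^-=b^0$, $y^+=d^0$ and the pattern of $y$ has three different colors.
\end{claim}

\begin{proof}
We work in the walk from $v_1$ to $v_3$ and omit the subscripts.
Let $y$ follow $b$.
If $y$ is a connector, the next entry lies in $X$ and we are done.
So let $b\to y$ be a push, which gives $y^-=b^+=b^0$.
Then $y\ne d$, since otherwise the adjacent vertices $b,d$ would have $b^0=d^-=d^0$.

Hence the entries between $b$ and $d$ lie in one component $K$ of $G|Y$.
The vertices $b,d$ lie in $X$, and they are complete to $K$ by Lemma~\ref{lem:basic}(a).
As $y$ is adjacent to $d$, we get $b^0=y^-\ne d^-=d^0$.
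So $c_2$ has only one color left for $K$, and $K$ is the single vertex $y$.
Now $y\to d$ is a push, so $y^+=d^-=d^0$.
Finally, $y^0$ differs from both $b^0$ and $d^0$.
\end{proof}

In both cases $y^-\ne y^+$.
So the colorings $c_i$ do not agree on $Y_0$, and therefore $M\subseteq Y_0$.
Thus $y_{ij}$ has no neighbor in $M$, and every $c_k$ is defined on all its neighbors.
Moreover,
\begin{equation}\label{eq:vary}
\mbox{\em for $i<k<j$, no neighbor of $y_{ij}$ gets the same color from $c_i$, $c_k$ and $c_j$.}
\end{equation}
For a connector this follows from the types of the neighbors of a passive vertex.
In the other case it holds because $y_{ij}$ itself gets all three colors.
So each neighbor of $y_{ij}$ has a list of size two, and receives both of its colors from $c_i,c_k,c_j$.

\subsection{Finding an induced $P_6$}

Call $b$, $d$ and the positions of the samples for $y$ the \emph{neighbor positions}.

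\begin{claim}\label{clm:common}
Let $e,f$ be neighbor positions with different lists, and let $\gamma$ be the color common to these lists.
\begin{enumerate}[(a)]
\item If $j\ge i+2$, $j'\ge i'+2$ and the intervals $[i,j]$, $[i',j']$ are disjoint, then $e_{ij}$ is adjacent to $f_{i'j'}$.
\item If $k\notin\{i,j\}$, then $c_k(e_{ij})\ne\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) By~\eqref{eq:hom}, $e_{ij}$ gets the same color from all $c_k$ with $i'\le k\le j'$.
So by~\eqref{eq:vary} it is not adjacent to $y_{i'j'}$.
Likewise $f_{i'j'}$ is not adjacent to $y_{ij}$, and Lemma~\ref{lem:basic}(b) gives the edge.

(b) The vertex $e_{13}$ is adjacent to $f_{46}$, which gets color $\gamma$ from one of $c_4,c_5,c_6$.
With~\eqref{eq:hom} this settles the case $k>j$.
The edge $e_{46}f_{13}$ settles the case $k<i$.
Both conclusions also hold for $f$, and so $c_1,c_2,c_7$ all give $f_{35}$ the other color of its list.
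Also, $c_3,c_4,c_5$ all give $e_{17}$ the color $e^0$.
By~\eqref{eq:vary}, neither $f_{35}y_{17}$ nor $e_{17}y_{35}$ is an edge, and so $e_{17}f_{35}$ is an edge by Lemma~\ref{lem:basic}(b).
One of $c_3,c_4,c_5$ gives $f_{35}$ the color $\gamma$, and hence $e^0\ne\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
By Lemma~\ref{lem:basic}(c), at least two lists occur at the neighbor positions.
If all three lists of size two occurred, Claim~\ref{clm:common}(b) would leave no value for $b^0$.
So we may assume that the lists that occur are $\{1,2\}$ and $\{2,3\}$.
For a neighbor position $e$ and $k\notin\{i,j\}$, the color $c_k(e_{ij})$ is then $1$ if the list is $\{1,2\}$, and $3$ if it is $\{2,3\}$.

Suppose that $y$ is a connector position.
Then $b$ and $d$ have the same type and hence the same list, so $b^0=d^0$.
This contradicts $b^0=b^+\ne b^-=d^-=d^0$.

So the second case of Claim~\ref{clm:y} holds.
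Here $y^0=2$, and after exchanging the colors $1$ and $3$ if necessary, $y$ has pattern $(1,2,3)$.
A neighbor position $e$ with list $\{1,2\}$ has $e^-=2$, and one with list $\{2,3\}$ has $e^+=2$.
Thus $b$ has pattern $(2,1,1)$, $d$ has pattern $(3,3,2)$, and every neighbor of $y_{ij}$ has type $21$, $32$ or $22$ with respect to $c_i$ and $c_j$.
The first two types occur.
Since $y_{ij}$ is an inner vertex of a switching path, it is not passive, and so the third type occurs too.
Let $e$ be a neighbor position with $e^-=e^+=2$.

Reversing the order of the indices and exchanging the colors $1$ and $3$ preserves the pattern of $y$ and exchanges those of $b$ and $d$.
The rest of the argument is symmetric under this change, so we may assume that $e$ has list $\{1,2\}$.
The colors given by $c_k$ are now as follows.
\[
\begin{array}{c|ccccc}
 & k<i & k=i & i<k<j & k=j & k>j\\ \hline
e_{ij} & 1 & 2 & 1 & 2 & 1\\
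d_{ij} & 3 & 3 & 3 & 2 & 3\\
y_{ij} & 2 & 1 & 2 & 3 & 2
\end{array}
\]
We claim that
\[
y_{15}\mbox{-}d_{15}\mbox{-}y_{25}\mbox{-}e_{25}\mbox{-}d_{68}\mbox{-}e_{35}
\]
is an induced $P_6$.
The sets $\{d_{15},e_{25},e_{35}\}$ and $\{y_{15},y_{25},d_{68}\}$ are monochromatic under $c_5$.
So are $\{y_{15},e_{25},e_{35}\}$ and $\{d_{15},d_{68}\}$ under $c_1$, and $\{y_{25},e_{35}\}$ under $c_2$.
This gives all ten non-edges.
The edges $y_{15}d_{15}$ and $y_{25}e_{25}$ exist by definition, and then Lemma~\ref{lem:basic}(b) gives the edge $d_{15}y_{25}$.
The two edges at $d_{68}$ come from Claim~\ref{clm:common}(a).
The six vertices are distinct, since their neighborhoods differ.
This contradicts the assumption that $G$ is $P_6$-free.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be a 4-vertex-critical $P_6$-free graph with more than seven vertices.
Neither $K_4$ nor the complement of the seven-cycle is 3-colorable, so neither is an induced subgraph of $G$.
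The complements of longer odd cycles contain $K_4$, and cycles of length at least seven contain an induced $P_6$.
Hence, by the Strong Perfect Graph Theorem, $G$ has an induced five-cycle $C$.

Let $B$ be the bound in Lemma~\ref{lem:X}.
For each of the 30 colorings $\varphi$ of $C$ we find a set $S_\varphi$ of at most $4B+5\cdot 2^B$ vertices such that $\varphi$ does not extend to $G|(V(C)\cup S_\varphi)$.
Define $F$ as in Section~\ref{sec:precolor}.

If $\varphi$ does not extend to $G|F$, then some vertex has neighbors of all three colors on $C$, or two adjacent vertices are forced by $C$ to take the same color.
Let $S_\varphi$ consist of these one or two vertices.

Otherwise, define $X$ and $Y$ as in Section~\ref{sec:precolor}.
Let $S_\varphi$ consist of $X\cup Y$ and, for each $x\in X$ and each color not in $L(x)$, one neighbor of $x$ in $F$ with that color.
The colors of these neighbors are forced by $C$, so a coloring of $G|(V(C)\cup S_\varphi)$ extending $\varphi$ would give one of $H$, which does not exist.
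Lemmas~\ref{lem:basic}(d) and~\ref{lem:X} give the bound on $|S_\varphi|$.

The subgraph induced by $V(C)$ and all the sets $S_\varphi$ is not 3-colorable, so it is $G$ itself.
Therefore $|V(G)|\le 5+30\,(4B+5\cdot 2^B)$. \qed

\end{document}
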